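# Granular Drag on a Deeply Buried Object: The Depth Law of the Jammed State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the largest force that a static, cohesionless granular bed can exert on a buried object grows with the depth $H$. From force balance and the Coulomb condition alone, we prove that this force is asymptotically $\rho g\,\Lambda S\,H^{3-2/K}$, where $K=(1+\sin\phi)/(1-\sin\phi)$ and $\phi$ is the friction angle. The law holds for solids of revolution with any surface friction, pulled along their axis in any direction. The constant $\Lambda$ depends only on $\phi$, and all effects of size, shape and surface are confined to the factor $S$. We bound both factors explicitly, and show that any positive dilatancy forces a faster than linear depth dependence.

---

The drag on an object creeping through a viscous fluid is the product of a property of the fluid and a factor fixed by the object's geometry. This separation is exact, even though the geometrical factor can rarely be calculated by hand. In a granular medium, slow motion is instead opposed by a jammed network of grains, and the force is set by the load at which that network gives way. Since the ambient pressure is proportional to depth, the simplest estimate makes the drag proportional to the depth and the cross section [1]. Albert *et al.* [2] found, however, that the drag on a fully buried object grows faster than linearly with depth, by an amount which depends on its shape.

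Superlinear laws have since been fitted to plunging and withdrawal experiments [3], and to simulations in which the exponents vary with friction [4]. The leading predictive theories are linear in depth [5,6]. In soil mechanics, the related problem of a buried anchor has been treated analytically in plane strain [7], by numerical bounds at finite depth [8], and by rigid-block mechanisms which give an upper bound of order $H^3$ [9]. Closest to our approach are cavity expansion estimates, which replace the object by a pressurized hole whose plastic zone reaches the surface [10]. They suggest the exponent obtained below, but the replacement is an uncontrolled approximation which discards both the shape and the direction of the force.

In this work, we prove an exact asymptotic law for the strength of the jammed state around a three-dimensional object. We find that the depth exponent is independent of the object, and that the prefactor separates into a constant of the bed and a shape factor. To our knowledge, neither the existence of this limit nor its separation has been established before.

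The medium fills the half space $x_3>-H$, with $x_3$ pointing downward. It has a free surface and a uniform weight $\gamma=\rho g$ per unit volume. Counting compression as positive, we require only that the principal stresses obey the Coulomb condition

$$\sigma_{\max}\le K\sigma_{\min},\qquad K=\frac{1+\sin\phi}{1-\sin\phi},\qquad 0<\phi<\frac\pi2. \tag{1}$$

Equivalently, the traction on every plane lies within an angle $\phi$ of the normal. We call such a tensor *stable*. Any pressure $pI$ with $p\ge0$ is stable, as is any sum of stable tensors.

The object $B$ is a solid of revolution with a Lipschitz surface, whose cross sections are disks. It is pulled along its axis $e$, which may have any orientation. The origin lies on this axis, and $B$ lies in the ball $r\le b$, where $r=|x|$. The object exerts a traction $t$ on the grains, whose tangential part is at most $\mu\,t\cdot N$ in magnitude. Here $N$ is the outward normal, $t\cdot N\ge0$, and $\mu\ge0$ is the surface friction. An ideal support supplies any lift and torque required. Force balance means that

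$$\int(\sigma:\nabla w+\gamma w_3)\,dx+\int_{\partial B}t\cdot w\,dA=0 \tag{2}$$

for every compactly supported Lipschitz field $w$, the first integral being over the medium. The tensor $\sigma$ and the traction $t$ need only be integrable on bounded sets.

A stable field satisfying these conditions is *admissible*, and its drag is $e\cdot\int t\,dA$. We define $F(H)$ as the supremum of the drag over admissible fields. This is the static collapse load of limit analysis [11], and it bounds the force in every such state, whatever its history.

Our main result is that

$$\boxed{\ \lim_{H\to\infty}\frac{F(H)}{\gamma H^{n}}=\Lambda\,S,\qquad n=3-\frac2K=1+\frac{4\sin\phi}{1+\sin\phi}.\ } \tag{3}$$

Both factors are finite and positive. The constant $\Lambda$ depends only on $\phi$. The factor $S$ depends on $B$, $\mu$ and $\phi$, but not on the orientation of the object relative to gravity, and it scales as the size of the object to the power $2/K$. We first define and bound the two factors, and then show that their product is attained.

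The argument rests on a quantity which can only increase with distance from the object. Write $\nu=x/r$ and $\alpha=2-2/K=n-1$. The familiar stress around an expanding spherical cavity [10] is

$$\Sigma=r^{-\alpha}\left[\nu\otimes\nu+K^{-1}(I-\nu\otimes\nu)\right], \tag{4}$$

which is stable and divergence free. For a general admissible field, define the amplitude $M(r)=r^\alpha\langle\sigma_{\nu\nu}\rangle_r$, where the brackets denote the average over the sphere of radius $r$. Use a radial field $w=h(r)\nu$ in Eq. (2), supported in a shell within the medium [12]. The weight drops out by symmetry, leaving

$$\frac{dM}{dr}=r^{\alpha-1}\langle\Delta\rangle_r,\qquad \Delta=(\operatorname{tr}\sigma-\sigma_{\nu\nu})-\frac2K\sigma_{\nu\nu}. \tag{5}$$

Now $\Delta\ge2\sigma_{\min}-2\sigma_{\max}/K\ge0$, so $M$ is nondecreasing. Equality $\Delta=0$ requires $\sigma_{\nu\nu}=\sigma_{\max}=K\sigma_{\min}$, with both transverse stresses equal to $\sigma_{\min}$. In that case $\sigma$ is a multiple of $\Sigma$. Equation (1) also shows that $M$ controls both the operator norm $|\sigma|$ and the force $f$ transmitted through a sphere:

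$$\langle|\sigma|\rangle_r\le KMr^{-\alpha},\qquad |f|\le\frac{4\pi r^{2/K}M}{\cos\phi}. \tag{6}$$

This amplitude divides the problem in two. Let $S_R$ be the supremum of the drag over weightless admissible fields, defined only for $r<R$, with $M\le1$ for $b<r<R$. Let $\Lambda_\epsilon$ be the supremum of $M(\epsilon^+)$ over stable, balanced fields in a bed with $\gamma=H=1$ from which the ball $r\le\epsilon$ has been removed. No condition is imposed on the surface of that ball. Restricting a field to a smaller region shows that $S_R$ is nonincreasing and $\Lambda_\epsilon$ is nondecreasing, so we may define

$$S=\lim_{R\to\infty}S_R,\qquad \Lambda=\lim_{\epsilon\to0}\Lambda_\epsilon. \tag{7}$$

Gravity does not enter $S$, and the object does not enter $\Lambda$. The map $\sigma(x)\to\lambda^{-\alpha}\sigma(x/\lambda)$ preserves the bound on $M$ and multiplies forces by $\lambda^{2/K}$, which gives the stated scaling of $S$.

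Half of Eq. (3) follows at once. For $b<R<H$, rescaling shows that every admissible field has $M(R)\le\gamma H^n\Lambda_{R/H}$. Adding the pressure $\gamma(R-x_3)I$ makes the field weightless in $r<R$. This raises $M(R)$ by $\gamma R^n$ and changes the drag by at most the buoyancy $\gamma|B|$. Hence

$$F(H)\le S_R\left(\gamma H^n\Lambda_{R/H}+\gamma R^n\right)+\gamma|B|. \tag{8}$$

Letting $H\to\infty$ and then $R\to\infty$ gives $\limsup F/\gamma H^n\le\Lambda S$.

To bound $S$, let $a$ be the radius of the widest cross section. Place the origin on or behind this section, so that the rear part of the object lies inside the sphere $r=a_1$ through its rim. The midpoint of the rear part is always such a point. Then, for every $\mu$,

$$\pi\left(1-K^{-1}\right)a^2b^{-\alpha}\le S\le\frac{4\pi b^{2/K}}{\cos\phi}. \tag{9}$$

The upper bound is Eq. (6). For the lower bound, start from the pressure $p=b^{-\alpha}$ in $r<b$ and the field $\Sigma$ in $r>b$. Reduce the pressure by $P=(1-1/K)p$ in the part of the ball $r<a_1$ behind the widest section. On the rays leaving the spherical boundary of that part, subtract the radial stress $Pa_1^2\,\nu\otimes\nu/r^2$. These rays miss the object.

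The subtracted stress is divergence free and balances the pressure jump. The radial stress never falls below $1/K$ of its original value, so the result is stable, and it has $M\le1$. The traction on the object is purely normal, with drag $\pi a^2P$, as required. When $b=a_1$, the radial stress may be lowered to $1/K^2$ of its original value, and the factor $1-K^{-1}$ improves to $1-K^{-2}$.

To bound $\Lambda$ from below, we use a field of the type known from the stability of cavities [13]. Take $\sigma=(1+x_3)I$ for $r>1$ and

$$\sigma=(r+x_3)I+\frac{1-r^n}{n}\,\Sigma,\qquad r<1. \tag{10}$$

This field is stable and continuous across $r=1$. Its divergence is the downward unit vector $e_3$, and $M(0^+)=1/n$.

For an upper bound, take a cone opening upward, with half angle $\beta\in(\phi,\pi/2)$ and apex a distance $h$ below the origin. Its volume within the bed is $\Omega=\frac\pi3(1+h)^3\tan^2\beta$. Put $w=r^{-2/K}\nu-Ue_3$ inside the cone and $w=0$ outside, with $U=(h\sin\beta)^{-2/K}/\sin(\beta-\phi)$.

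Inside the cone, $\sigma:\nabla w=r^{-1-2/K}\Delta\ge0$. On its surface, our choice of $U$ keeps $w$ within $\pi/2-\phi$ of the inward normal, so the jump also contributes a nonnegative amount for every stable $\sigma$. This property survives when the jump is smoothed by convolution. Force balance outside a small sphere, together with Eq. (6), therefore gives

$$4\pi M(r)\left(1-\frac{Ur^{2/K}}{\cos\phi}\right)\le U\Omega+\int_{\rm cone}|x|^{-2/K}dx .$$

The last integral is at most its value over a centered ball of the same volume. Thus $\Lambda_\epsilon$ is finite for small $\epsilon$, and

$$\frac1n\le\Lambda\le\frac{U\Omega}{4\pi}+\frac1n\left(\frac{3\Omega}{4\pi}\right)^{n/3}. \tag{11}$$

The harder half of Eq. (3) is to show that nearly optimal fields for the two problems can be joined. They may be very irregular and exactly at yield, so even a small mismatch could violate Eq. (1). We will use the following joining property.

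*Let $\sigma_j$ be stable, divergence-free fields on the shell $1/4<r<4$, symmetric about a fixed axis through the origin, whose amplitudes tend uniformly to a constant $A$. Then there are radial cutoffs $\chi_j$, decreasing from $1$ at $r=1$ to $0$ at $r=2$ with $|\nabla\chi_j|\le2$, and symmetric tensor fields $\tau_j$ on all of space, vanishing for $r<1/2$ and for $x_3<-2$, such that*

$$\operatorname{div}\tau_j=q_j\equiv(\sigma_j-A\Sigma)\nabla\chi_j,\qquad \sup_x r^2|\tau_j|\to0. \tag{12}$$

The proof has three steps, in which $c$ and $C$ denote positive constants independent of $j$.

First, the residual load $q_j$ tends weakly to zero. By Eq. (6), the $\sigma_j$ are bounded in $L^1$, and by Eq. (5), the integrals of $\Delta(\sigma_j)$ tend to zero. Any weak limit is therefore a stable, divergence-free measure with $\Delta=0$, and has the form $u\Sigma$. Since $\operatorname{div}(u\Sigma)=\Sigma\nabla u$ and $\Sigma$ is invertible, $u$ is constant. Its value must be $A$, so $\sigma_j\to A\Sigma$ weakly.

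For a smooth vector field $w$, let $\Phi_j(r)$ be the integral of $w\cdot(\sigma_j-A\Sigma)\nu$ over the sphere of radius $r$. Its derivative is the integral of $(\sigma_j-A\Sigma):\nabla w$ over that sphere, which is uniformly bounded by Eq. (6). Weak convergence then forces $\Phi_j\to0$ uniformly on $[1,2]$. Thus $\int w\cdot q_j\,dx=\int\chi_j'\Phi_j\,dr\to0$ for any choice of the cutoffs.

Second, the cutoffs can be chosen so that $q_j$ does not concentrate. Let $\Gamma$ be a closed smooth curve in $1/2<r<3$. It will be either a circle of radius $s$ about the axis or one fixed curve, for which we set $s=1$. Let $d$ be the distance from $\Gamma$, and let $m(\ell)$ be the integral of $|\sigma_j|$ over the tube $d<\ell$. With $\theta=1/(2K)$ and $\ell<cs/2$, use the test field

$$w=k(d)\nabla d,\qquad k=\min\left(\ell^{-1-\theta}d,\ d^{-\theta}\right),$$

cut off smoothly between $d=cs/2$ and $d=cs$.

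Inside the cutoff, its principal strain rates are $k'$, $k/d$, and a third whose magnitude is at most $\theta k/d$ if $c$ is small. Equation (1) gives $\sigma_j:\nabla w\ge\ell^{-1-\theta}\sigma_{\min}$ for $d<\ell$, and $\sigma_j:\nabla w\ge0$ for $\ell<d<cs/2$. In the cutoff region $|\nabla w|\le Cs^{-1-\theta}$. Since $\int\sigma_j:\nabla w\,dx=0$, we obtain

$$m(\ell)\le C(\ell/s)^{1+\theta}\,m(cs), \tag{13}$$

which also holds trivially for $cs/2\le\ell\le cs$.

Choose the fixed curve to contain both segments of the axis with $3/4\le r\le5/2$. Let $m_\pm(r,\ell)$ be the integral of $|\sigma_j|$ over the ball of radius $\ell$ about either axis point at radius $r$. Equation (13) implies $\int_1^2m_\pm\,dr\le C\ell^{2+\theta}$ for small $\ell$. Divide by $\ell^{2+\theta/2}$, sum over dyadic $\ell$, and apply Chebyshev's inequality. This gives a set $T_j\subset[1,2]$ of length at least $1/2$ on which $m_\pm\le C\ell^{2+\theta/2}$ for all $\ell$, large $\ell$ being covered by the $L^1$ bound.

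The same bound holds for a ball about any point $y$ with $|y|\in T_j$. To see this, let $s$ be the distance of $y$ from the axis. If $\ell\ge cs$, the ball lies within $C\ell$ of the nearer axis point at radius $|y|$. If $\ell<cs$, axial symmetry shows that the ball holds at most a fraction $C\ell/s$ of the integral $m(\ell)$ around the circle through $y$. The tube $d<cs$ lies within $2s$ of the axis point, so Eq. (13) gives the bound $C(\ell/s)^{2+\theta}s^{2+\theta/2}\le C\ell^{2+\theta/2}$.

We now take $\chi_j'=-1/|T_j|$ on $T_j$ and zero elsewhere. Then, for every $x$ and $\ell$,

$$\int_{|y-x|<\ell}|q_j(y)|\,dy\le C\ell^{2+\theta/2}. \tag{14}$$

Third, we carry the residual load away along fans of straight force chains [14]. For $1\le|y|\le2$, consider the downward unit vectors $\omega$ whose rays from $y$ miss the ball $r\le1/2$. These form a nonempty open set. Let $W(y,\omega)\ge0$ be continuous and positive exactly on this set. The matrix $G(y)=\int W\,\omega\otimes\omega\,d\omega$ is then continuous and invertible. Define

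$$\tau_j(x)=\int W(y,\omega)\left[\omega\cdot G(y)^{-1}q_j(y)\right]\frac{\omega\otimes\omega}{|x-y|^2}\,dy,\qquad \omega=\frac{x-y}{|x-y|}. \tag{15}$$

Integration along rays shows that a field $g(\omega)\,\omega\otimes\omega/|x-y|^2$ has divergence $\delta(x-y)\int g\,\omega\,d\omega$. Hence $\operatorname{div}\tau_j=q_j$, and $\tau_j$ vanishes where required.

Split the kernel continuously at $|x-y|\sim\ell$. By Eq. (14), the near part contributes at most $C\ell^{\theta/2}$, and only for bounded $x$. The far part, multiplied by $|x|^2$, is a bounded and equicontinuous family of functions of $y$. Its integral against $q_j$ therefore tends to zero uniformly in $x$, by the first step. Letting $j\to\infty$ and then $\ell\to0$ proves Eq. (12).

The correction $\tau_j$ is small but need not be stable, so we also need a field with strength in reserve. For a joining radius $L\le H/4$, set $R=H/2$ and $\kappa=(1-1/K)(L/2)^{2/K}$, and define

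$$V=\gamma(H+x_3)I+\gamma R^n\left[\Sigma-\kappa\,\frac{\nu\otimes\nu}{r^2}-\left(R^{-\alpha}-\kappa R^{-2}\right)I\right] \tag{16}$$

for $L/2<r<R$. For $r>R$, replace the bracket by zero. For $r<L/2$, replace it by the constant isotropic tensor with the same normal stress at $r=L/2$. Tractions are continuous, so $\operatorname{div}V=\gamma e_3$.

In the shell, $V$ is a nonnegative pressure plus $\gamma R^n(\Sigma-\kappa\,\nu\otimes\nu/r^2)$, and the latter tensor has $K\sigma_{\min}-\sigma_{\max}=\gamma R^n\kappa/r^2$. In the core, $V$ is a nonnegative pressure. Outside the shell and below $x_3=-H/2$, it is a pressure of at least $\gamma R$, which tolerates any perturbation of norm $\gamma R\sin\phi$. It follows that $V-\tau$ is stable whenever $\tau$ vanishes for $r<L/2$ and for $x_3<-H/2$, and

$$|\tau|\le\frac{\gamma R^n\kappa}{(K+1)r^2}=c_K\,\frac{\gamma H^nL^{2/K}}{r^2}, \tag{17}$$

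where $c_K>0$ depends only on $K$.

We can now assemble the full field. Choose $R_j\to\infty$ and fields $\sigma^{\rm in}$ for the problem $S_{R_j}$ with drag at least $S-1/j$. Averaging over rotations about $e$ makes them axisymmetric without changing the drag, the amplitude or the friction condition. By the definition of $S_R$, their amplitudes satisfy

$$1\ge M(R_j/16)\ge\frac{S-1/j}{S_{R_j/16}}\to1.$$

After rescaling, the joining property therefore applies at the radius $L_1=R_j/4$.

Likewise, choose $\epsilon_j\to0$ and fields for the problem $\Lambda_{\epsilon_j}$ with $M(\epsilon_j^+)\ge\Lambda-1/j$, and average them about the vertical. Their amplitudes on $\epsilon_j<r<16\epsilon_j$ lie between $\Lambda-1/j$ and $\Lambda_{16\epsilon_j}$, and so tend to $\Lambda$. Rescale these fields to weight $\gamma$ and depth $H$, call them $\sigma^{\rm out}$, and put $L_2=4\epsilon_jH$. The joining property applies at $L_2$ to the weightless field $\hat\sigma=\sigma^{\rm out}+\gamma(4L_2-x_3)I$, since the added pressure changes the amplitude by only $O(\epsilon_j^n)\gamma H^n$.

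Let $\chi_1$ and $\chi_2$ be the resulting cutoffs, and put $A=\gamma\Lambda H^n$. For $H$ large enough that $L_2>2L_1$, the field

$$\tilde\sigma=\chi_1A\sigma^{\rm in}+(\chi_2-\chi_1)A\Sigma+(1-\chi_2)\sigma^{\rm out}+\chi_2\gamma(x_3+2L_2)I \tag{18}$$

is stable. Its divergence is $\gamma e_3+Q_1+Q_2$, where

$$Q_1=A(\sigma^{\rm in}-\Sigma)\nabla\chi_1,\qquad Q_2=(A\Sigma-\hat\sigma)\nabla\chi_2+6\gamma L_2\nabla\chi_2.$$

In the units of the joining property, the last term is uniformly $O(\epsilon_j^n)$, and Eq. (15) carries it away as well. We thus have fields $\tau^{(i)}$ with $\operatorname{div}\tau^{(i)}=Q_i$ and $|\tau^{(i)}|\le\eta_j\gamma H^nL_i^{2/K}/r^2$. Here $\eta_j\to0$ independently of $H$.

Let $V_i$ be the reserve field for the radius $L_i$, and fix $\delta>0$. Once $\eta_j\le c_K\delta$, Eq. (17) shows that

$$\sigma=\frac{\tilde\sigma+(\delta V_1-\tau^{(1)})+(\delta V_2-\tau^{(2)})}{1+2\delta} \tag{19}$$

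is stable. It has divergence $\gamma e_3$ and leaves the surface free. Near the object it equals $A\sigma^{\rm in}/(1+2\delta)$ plus a nonnegative hydrostatic pressure, so it also obeys the surface friction condition. It is therefore admissible, and

$$F(H)\ge\frac{\gamma\Lambda H^n(S-1/j)}{1+2\delta}-\gamma|B|.$$

Taking $H\to\infty$, then $j\to\infty$, and finally $\delta\to0$ completes the proof of Eq. (3).

A real bed may fail before it reaches the strongest admissible state. Its drag can nevertheless be bounded from below if the grains must dilate in order to shear, by an argument due to Radenkovic [15]. Let the object move with unit velocity $e$. Let the grains have a Lipschitz velocity field $v$ of bounded support, with $(v-e)\cdot N\ge0$ on the object. Suppose that the principal strain rates $D_i$ satisfy

$$\operatorname{div}v\ge\sin\psi\sum_i|D_i| \tag{20}$$

for some dilatancy angle $0<\psi\le\phi$.

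The sum of the extension rates is then at least $(1+\sin\psi)/(1-\sin\psi)$ times the sum of the compression rates. Hence $\sigma':\nabla v\ge0$ for every $\sigma'$ which is stable at friction angle $\psi$. Taking $w=v$ in Eq. (2), we see that the drag of any such admissible field with $\mu=0$ is at most $-\gamma\int v_3\,dx$, the power spent in lifting grains. The actual drag equals this power plus the dissipation, which is nonnegative. Labeling $F$ by its internal and surface friction, we have

$$F_{\psi,0}(H)\le F_{\rm actual}\le F_{\phi,\mu}(H). \tag{21}$$

Equation (3) applies to both sides. The drag therefore grows at least as $H^{1+4\sin\psi/(1+\sin\psi)}$, which is superlinear for every $\psi>0$. This lower bound concerns the onset of motion in a dense bed of rigid grains, since a steady flow cannot dilate indefinitely.

These results clarify the roles of depth and geometry. The nonlinearity needs neither a support rod nor a container wall, both of which were considered as possible causes in Ref. [2]. It arises because friction lets the ambient pressure be amplified by a factor of order $(H/b)^\alpha$ on the way in to the object. The same law holds for vertical motion, so the $H^3$ rigid-block bound for uplift [9] is not sharp at large depth.

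Shape and surface friction cannot change the exponent, and the ratio of the limit loads on two objects tends to the ratio of their shape factors. For objects which fit inside a sphere and contain its equatorial disk, such as a hemisphere, a right-angled cone and the sphere itself, the improved form of Eq. (9) limits this ratio to $2K^{3/2}/(K-1)$.

For glass beads with $\phi\approx22^\circ$ [16], that limit is about $5.4$, and $n=2.09$. Equation (11), with $h=1/2$ and $\beta=40^\circ$, gives $0.47<\Lambda<2.2$. The exponent lies in the range of 2 to 3 allowed by the fits to the nonlinear term in Ref. [2]. This is not a test of Eq. (3), however, since those data are mean forces at depths of several diameters.

Nor does Eq. (3) reproduce the quadratic diameter dependence reported there. With no additional length scale, the depth and diameter exponents must add to three, so a superlinear depth law requires a subquadratic diameter law. Simulations show this trade-off: the sum is close to three, and the diameter exponent falls from about two as friction increases [4]. We have also bounded $S$ without evaluating it, so the measured 30% spread among shapes, their ordering, and the insensitivity to surface friction remain to be derived.

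In summary, the strength of a Coulomb bed around a deeply buried solid of revolution is asymptotically $\rho g\,\Lambda S\,H^{3-2/K}$. Friction within the medium alone fixes the exponent, and the object enters through a single factor defined by a weightless problem. Evaluating that factor would determine the limiting shape dependence for all directions of pulling at once.

---

[1] R. Albert, M. A. Pfeifer, A.-L. Barabási, and P. Schiffer, Phys. Rev. Lett. **82**, 205 (1999).

[2] I. Albert, J. G. Sample, A. J. Morss, S. Rajagopalan, A.-L. Barabási, and P. Schiffer, Phys. Rev. E **64**, 061303 (2001).

[3] G. Hill, S. Yeung, and S. A. Koehler, Europhys. Lett. **72**, 137 (2005).

[4] S. Kumar, K. A. Reddy, S. Takada, and H. Hayakawa, arXiv:1712.09057.

[5] C. Li, T. Zhang, and D. I. Goldman, Science **339**, 1408 (2013); H. Askari and K. Kamrin, Nat. Mater. **15**, 1274 (2016); S. Agarwal, D. I. Goldman, and K. Kamrin, arXiv:2205.14920.

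[6] W. Kang, Y. Feng, C. Liu, and R. Blumenfeld, Nat. Commun. **9**, 1101 (2018); T. Wen, X. Yang, G.-K. Xu, T. Pöschel, and X. Zeng, arXiv:2611.41297. These works concern penetration from the surface.

[7] C. C. Smith, Int. J. Numer. Anal. Methods Geomech. **22**, 855 (1998); Géotechnique **62**, 563 (2012).

[8] R. S. Merifield and S. W. Sloan, Can. Geotech. J. **43**, 852 (2006); R. S. Merifield, A. V. Lyamin, and S. W. Sloan, Géotechnique **56**, 123 (2006).

[9] E. J. Murray and J. D. Geddes, J. Geotech. Eng. **113**, 202 (1987).

[10] A. S. Vesić, J. Soil Mech. Found. Div. **98**, 265 (1972); H.-S. Yu, *Cavity Expansion Methods in Geomechanics* (Kluwer, Dordrecht, 2000); P.-Z. Zhuang and H.-S. Yu, Géotechnique Lett. **8**(4) (2018).

[11] W.-F. Chen, *Limit Analysis and Soil Plasticity* (Elsevier, Amsterdam, 1975).

[12] Radial test fields give the monotonicity formula for minimal surfaces in the same way; see W. K. Allard, Ann. Math. **95**, 417 (1972).

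[13] A. Caquot, *Équilibre des massifs à frottement interne* (Gauthier-Villars, Paris, 1934); H.-B. Mühlhaus, Rock Mech. Rock Eng. **18**, 37 (1985).

[14] Inverting a divergence by averaging over rays follows M. E. Bogovskiĭ, Dokl. Akad. Nauk SSSR **248**, 1037 (1979). For symmetric tensors, see P. Isett and S.-J. Oh, Arch. Ration. Mech. Anal. **221**, 725 (2016), and, for kernels supported in cones, Y. Mao and Z. Tao, arXiv:2210.09437.

[15] D. Radenkovic, C. R. Acad. Sci. Paris **252**, 4103 (1961).

[16] We use the draining angle of repose reported by T. A. Brzinski, P. Mayor, and D. J. Durian, Phys. Rev. Lett. **111**, 168002 (2013).
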